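# Sharp Bahadur representation and the range of valid inference in generalized functional linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact order of the remainder in the Bahadur representation of the roughness-penalized estimator in generalized functional linear models. With $h$ the bandwidth and $r_n$ the estimation rate, the remainder is $O_P((nh)^{-1/2}r_n+C_\ell r_n^2)$ whenever $r_n\to0$, where $C_\ell$ bounds the third derivative of the loss. The result uses only fourth moments, puts no condition on eigenfunctions and is matched by lower bounds. It yields confidence intervals when $nh^2\to\infty$ and, for a four times differentiable loss, the Wilks phenomenon when $nh^{3/2}\to\infty$. Neither condition can be weakened. Beyond these thresholds the failure is a deterministic shift. After recentering, the likelihood ratio is asymptotically normal on the whole range $nh\to\infty$. So is every linear functional, under an extra condition that logistic regression satisfies.

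## 1. Introduction

Regression of a scalar response on a random curve is a basic task in functional data analysis. Roughness regularization handles it with one continuous tuning parameter, and Yuan and Cai [20] gave its minimax theory. Shang and Cheng [16] developed the corresponding inference. Their main result, Theorem 3.6, approximates the estimation error by the penalized score, with remainder

$$
O_P\Big(n^{-1/2}h^{-(a+3/2-1/(4m))}r_n(\log n)^2(\log\log n)^{1/2}+C_\ell h^{-1/2}r_n^2\Big).\tag{1.1}
$$

Here $1/h$ is the order of the effective dimension, $m$ is the order of the penalty, and $a\ge0$ measures the growth of certain eigenfunctions. Their intervals and tests need (1.1) to be $o(n^{-1/2})$, which forces $nh^{2a+4-1/(2m)}\to\infty$. For a Brownian predictor and a cubic spline penalty this reads $nh^{23/4}\to\infty$. Representations of the same type were later obtained for quantile regression [15] and for sequential estimators [5].

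Sharper results are known in neighboring settings. Portnoy [14] proved Wilks' theorem for $d$-dimensional exponential families when $d^{3/2}/n\to0$. Chardon, Pathak and Zhivotovskiy [4] showed that this condition is necessary and sufficient in logistic regression with standard Gaussian design and true parameter zero. Lin et al. [12] identified $d^2/n$ as the boundary for plug-in Z-estimators, and reached $d^{3/2}/n\to0$ with the jackknife. Tuo and Zou [19] treated linear functionals of kernel ridge regression with squared loss over the full range of smoothing parameters.

Closest to our first theorem is the work of Spokoiny [17]. He obtains a remainder of order (effective dimension)$/n$ for penalized likelihoods whose random part is linear in the parameter. A random design destroys that linearity. Conditioning on the design restores it for canonical links, but the expansion then involves the random Hessian and requires uniform control of empirical third derivatives.

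The goal of this paper is to settle the size of the remainder for random functional predictors, and to determine where the resulting inference is valid. We replace (1.1) by

$$
O_P\big((nh)^{-1/2}r_n+C_\ell r_n^2\big)
$$

throughout the range of consistency, and show that this order is attained. We then prove that $nh^2\to\infty$ and $nh^{3/2}\to\infty$ are the exact thresholds for confidence intervals and for the Wilks phenomenon. Finally, we obtain normal limits with deterministic centering beyond both thresholds, up to the consistency boundary $nh\to\infty$.

The proof of the representation evaluates the score at one point, a truncated version of the linear approximation. The score there is bounded by a second-moment inequality from the theory of algorithmic stability [3, 7]. Convexity then needs only a lower bound on the Hessian, which we obtain by truncation, in the spirit of [10]. The recentered limits use leave-one-out arguments, as in [6, 18], and the self-concordance condition of Bach [1]. Louart [13] recently used leave-one-out expansions to prove a central limit theorem for regularized M-estimators under a Poincaré assumption on the data.

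Section 2 gives the assumptions, and Section 3 the representation and its optimality. Sections 4 and 5 treat confidence intervals and testing. Section 6 discusses scope and limitations. Proofs are in the Appendix.

## 2. Preliminaries

### 2.1. Model assumptions

Let $T_i=(Y_i,X_i)$, $i\le n$, be i.i.d. copies of $T=(Y,X)$, where $X$ is a random element of $L^2[0,1]$. Fix an integer $m\ge1$. For $\theta=(\alpha,\beta)\in\mathcal H=\mathbb R\times H^m[0,1]$, put $f_\theta(x)=\alpha+\int_0^1x\beta$. The estimator $\hat\theta$ maximizes

$$
\ell_{n,\lambda}(\theta)=\frac1n\sum_{i=1}^n\ell(Y_i;f_\theta(X_i))-\frac\lambda2J(\theta,\theta),\qquad J(\theta,\tilde\theta)=\int_0^1\beta^{(m)}\tilde\beta^{(m)}.
$$

Derivatives of $\ell(y;a)$ are taken in $a$. With $\theta_0=(\alpha_0,\beta_0)\in\mathcal H$ the true parameter and $\eta=f_{\theta_0}(X)$, define

$$
\epsilon=\dot\ell(Y;\eta),\quad w=-\ddot\ell(Y;\eta),\quad B(X)=E(w\mid X),\quad L=1+\sup_a|\ddot\ell(Y;a)|+\sup_a|\ell'''(Y;a)|.
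$$

**Assumption 1.** The function $\ell(y;\cdot)$ is concave and three times continuously differentiable. Almost surely, $E(\epsilon\mid X)=0$, $E(\epsilon^2\mid X)=B(X)$ and $E(\epsilon^4+L^4\mid X)\le M$.

We write $C_\ell$ for the essential supremum of $E(\sup_a|\ell'''(Y;a)|\mid X)$, and $\|\theta\|_V^2=E\{B(X)f_\theta(X)^2\}$.

**Assumption 2.** $E\|X\|_{L^2}^2<\infty$, and every $\theta\ne0$ satisfies $\|\theta\|_V>0$ and $Ef_\theta(X)^4\le M\|\theta\|_V^4$.

The conditions of [16, Theorem 3.6] imply these assumptions, apart from the fourth moment of $\epsilon$. That moment is assumed in their likelihood ratio theorem and holds in all their examples; see also Remark A.1. We do not need their exponential moments or their lower bound on $B$.

**Example 2.1 (Least squares).** Take $\ell=-(y-a)^2/2$, with errors of conditional variance one and bounded conditional fourth moment. Then $B=1$ and $C_\ell=0$.

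**Example 2.2 (Logistic model).** Take $\ell=ya-\log(1+e^a)$. Assumption 1 is automatic. Suppose $Ef_\theta^4\le M'(Ef_\theta^2)^2$ for all $\theta$, and choose $c>0$ with $M'\,\mathbb P(B<c)\le1/4$. The Cauchy–Schwarz inequality gives $\|\theta\|_V^2\ge cEf_\theta^2/2$. Thus nondegenerate Gaussian predictors are covered, although $B$ need not be bounded away from zero.

### 2.2. Reproducing kernel Hilbert space

As in [16], equip $\mathcal H$ with the inner product whose norm is $\|\theta\|^2=\|\theta\|_V^2+\lambda J(\theta,\theta)$. This norm is equivalent to the Sobolev norm, since $\|\cdot\|_V$ is continuous and is a norm on the null space of $J$; see [20, Proposition 2]. Define $R_x\in\mathcal H$ and the operator $P_\lambda$ by

$$
\langle R_x,\theta\rangle=f_\theta(x),\qquad\langle P_\lambda\theta,\tilde\theta\rangle=\lambda J(\theta,\tilde\theta).
$$

With $Z=R_X$, the operator $\Sigma=E\{B(X)Z\otimes Z\}=I-P_\lambda$ is of trace class, and $\|\theta\|_V^2=\langle\Sigma\theta,\theta\rangle$. Hence there is a basis $\varphi_\nu$, orthonormal for $\|\cdot\|_V$, with $J(\varphi_\nu,\varphi_\mu)=\rho_\nu\delta_{\nu\mu}$ and $\rho_\nu$ nondecreasing. The eigenvalues of $\Sigma$ are $(1+\lambda\rho_\nu)^{-1}$. Put

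$$
D=\operatorname{tr}\Sigma\ge1,\qquad D_2=\operatorname{tr}\Sigma^2,\qquad b=P_\lambda\theta_0,\qquad r_n=(D/n)^{1/2}+\|b\|.
$$

**Assumption 3.** For some $k>1/2$, $\rho_\nu\asymp\nu^{2k}$ as $\nu\to\infty$. The bandwidth $h=\lambda^{1/(2k)}$ satisfies $h\to0$ and $nh\to\infty$.

Write $\theta_0=\sum\theta_{0\nu}\varphi_\nu$. Then $\|b\|^2=\sum\theta_{0\nu}^2(\lambda\rho_\nu)^2/(1+\lambda\rho_\nu)$ and $\sum\theta_{0\nu}^2\rho_\nu<\infty$. Comparison with integrals and dominated convergence give

$$
D\asymp D_2\asymp D-D_2\asymp h^{-1},\qquad\|b\|=o(h^k).\tag{2.1}
$$

In particular, $r_n=O((nh)^{-1/2}+h^k)$, which is the rate used in [16], and $D\|b\|^2\to0$.

## 3. Bahadur representation for functional data

The penalized score at $\theta_0$, the remainder and its rate are

$$
S=\frac1n\sum_{i=1}^n\epsilon_iZ_i-b,\qquad\mathrm{Rem}_n=\hat\theta-\theta_0-S,\qquad a_n=(D/n)^{1/2}r_n+C_\ell r_n^2.
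$$

**Theorem 3.1 (Bahadur representation).** *Let Assumptions 1 and 2 hold.*

*(a) There is a constant $C$, depending only on $M$, such that the following holds for all $n$, $\lambda>0$ and $x>0$. With probability at least $1-C(x^{-2}+r_n^4)$, the maximizer $\hat\theta$ exists, is unique and satisfies*

$$
\|\mathrm{Rem}_n\|\le xa_n.
$$

*(b) If $r_n\to0$, then $\langle v_n,\mathrm{Rem}_n\rangle=O_P(a_n\|v_n\|_V)$ for every deterministic sequence $v_n\in\mathcal H$.*

Compared with (1.1), the first term gains a factor $h^{a+1-1/(4m)}$ and loses its logarithms. The second gains $h^{1/2}$. No preliminary rate for $\hat\theta$ is assumed. Part (b) does not follow from (a), because $\|v_n\|_V$ can be much smaller than $\|v_n\|$.

The rate is optimal both when $C_\ell>0$ and when $C_\ell=0$.

**Theorem 3.2 (Lower bounds).** *Let Assumptions 1–3 hold, and suppose $\|b\|^2=O(\|b\|_V^2+D/n)$. Then there is $c>0$ for which the following hold.*

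*(a) In the logistic model, suppose $\mathbb P(Y=1\mid X)\le1/2-c_0$ almost surely for some $c_0>0$. Then, with $v=(1,0)$,*

$$
\mathbb P(\langle v,\mathrm{Rem}_n\rangle\le-ca_n)\to1.
$$

*(b) For least squares with centered Gaussian $X$ and independent standard normal errors,*

$$
\liminf_n\mathbb P(\|\mathrm{Rem}_n\|\ge ca_n)>0.
$$

The condition on $b$ holds if $\beta_0=0$ or $nh^{2k+1}=O(1)$. In either case the remainder has exact order $(nh)^{-1}$. Part (a) applies to every admissible design, for instance with $\beta_0=0$ and $\alpha_0<0$.

## 4. Confidence intervals

For any deterministic nonzero $v_n\in\mathcal H$, define

$$
\zeta_n=\frac{\sqrt n\,\langle v_n,\hat\theta-\theta_0+b\rangle}{\|v_n\|_V}.
$$

Suitable choices of $v_n$ give the linear predictor $f_\theta(x_0)$, the value $\beta(t)$ and any contrast of $\beta$.

**Theorem 4.1 (Linear functionals).** *Let Assumptions 1–3 hold.*

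*(a) If $nh^2\to\infty$ and $nh^{4k}=O(1)$, then $\zeta_n\to N(0,1)$ in distribution.*

*(b) For least squares, this limit holds without either condition.*

*(c) In the logistic model of Theorem 3.2(a), with $v_n=(1,0)$, the limit holds only if $nh^2\to\infty$.*

The smoothing bias satisfies $|\langle v_n,b\rangle|\le\lambda\|v_n\|_V(\sum\rho_\nu^2\theta_{0\nu}^2)^{1/2}$. It can therefore be dropped under the undersmoothing conditions of [16], namely $\sum\rho_\nu^2\theta_{0\nu}^2<\infty$ and $nh^{4k}\to0$. In cases (a) and (b), the interval

$$
f_{\hat\theta}(x_0)\pm z_{\gamma/2}\,n^{-1/2}\|R_{x_0}\|_V
$$

then has asymptotic coverage $1-\gamma$. The side conditions of [16] on the functional, such as $\|R_{x_0}\|\asymp\|R_{x_0}\|_V$, are not needed. The estimation bandwidth $h\asymp n^{-1/(2k+1)}$ is admissible for every $k>1/2$.

To go past the threshold in (c), we use one more assumption. The logistic model satisfies it with $K=1$.

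**Assumption 4.** For some $K>0$, $|\ell'''|\le K|\ddot\ell|$. In addition, either $|\dot\ell|\le K$, or $Ef_\theta(X)^8\le K\|\theta\|_V^8$ for all $\theta$.

**Theorem 4.2 (Normality on the whole range).** *Under Assumptions 1–4, there are real numbers $m_n=O(\sqrt n\,a_n)$ such that $\zeta_n-m_n\to N(0,1)$ in distribution.*

## 5. Hypothesis testing

For the hypothesis $\theta=\theta_0$, the penalized likelihood ratio statistic is

$$
\Lambda_n=2n\{\ell_{n,\lambda}(\hat\theta)-\ell_{n,\lambda}(\theta_0)\}.
$$

**Theorem 5.1 (Likelihood ratio).** *Let Assumptions 1–3 hold, with $nh\|b\|^2\to0$.*

*(a) There are real numbers $c_n$ such that $\Lambda_n=n\|S\|^2+c_n+O_P(\sqrt n\,r_n^2)$, and*

$$
\frac{\Lambda_n-D-n\|b\|^2-c_n}{\sqrt{2D_2}}\to N(0,1)\quad\text{in distribution}.\tag{5.1}
$$

*(b) One may omit $c_n$ from (5.1) if $nh^2\to\infty$. If $\ell$ has a fourth derivative with $E(\sup_a|\ell''''(Y;a)|\mid X)\le M$, it suffices that $nh^{3/2}\to\infty$.*

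*(c) For least squares with $\beta_0=0$ and any admissible design, $c_n\le-c/(nh^2)$ for some $c>0$ and all large $n$. In this case $c_n$ can be omitted if and only if $nh^{3/2}\to\infty$.*

The condition on $b$ follows from $nh^{2k+1}=O(1)$, which is assumed in [16]. Without $c_n$, the limit (5.1) is the Wilks phenomenon of [16, Theorem 5.2], with the intercept counted in the traces. The testing bandwidth $h\asymp n^{-2/(4k+1)}$ satisfies $nh^{3/2}\to\infty$ exactly when $k>1/2$, so it is always admissible under the smoothness condition in (b). For a Brownian predictor, the conditions of [16] exclude $m=1$ at this bandwidth.

## 6. Discussion

The proofs use only the Hilbert space structure, the moment bounds and (2.1). Theorems 3.1, 4.2 and 5.1(a), (b) therefore also apply to unpenalized regression on $\mathbb R^d$ with $d\to\infty$ and $d/n\to0$. One takes $b=0$ and $D=D_2=d$, reads $d$ for $1/h$, and requires $M$ and $K$ not to depend on $d$. This extends the sufficiency of $d^{3/2}/n\to0$ in [4] to non-Gaussian designs, nonzero parameters and general losses.

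Some questions remain open here. The shifts $m_n$ and $c_n$ are population quantities, and we do not construct estimators of them. The normalizers $D$, $D_2$ and $\|v_n\|_V$ are also population quantities, as in the main theorems of [16]. We do not know whether Assumption 4 is needed in Theorem 4.2. We have not revisited the power analysis or the adaptive tests of [16].

## Appendix: Proofs

### A.1. Notation and tools

Through the proof of Theorem 3.1, the positive constants $C,c$ depend only on $M$. Afterwards they may depend on the fixed model. We assume $r_n\le c$, since otherwise Theorem 3.1(a) is trivial. Note that $1/n\le D/n\le r_n^2$. The symbol $E_i$ denotes integration over $T_i$ alone.

Assumption 2 and Minkowski's inequality, applied in an orthonormal basis, give

$$
E\langle Z,z\rangle^4\le M\|z\|_V^4\le M\|z\|^4,\qquad E\|Z\|^4\le MD^2.\tag{A.1}
$$

Products of at most four factors among $|\epsilon|$, $w$ and $L$ are removed by conditioning on $X$. Expanding the squares gives

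$$
E\|S\|^4\le Cr_n^4,\qquad\operatorname{Var}\|S+b\|^2+\operatorname{Var}\|S+b\|_V^2\le CD/n^2.\tag{A.2}
$$

We use two standard inequalities. The Efron–Stein inequality [2] states that $\operatorname{Var}F\le\sum_iE(F-F^i)^2$ whenever $F^i$ does not depend on $T_i$. Next, suppose $\phi(T;\cdot)$ vanishes at zero and has Lipschitz constant $l(T)$. Symmetrization and contraction [11, Lemma 6.3 and Theorem 4.12] give

$$
E\sup_{\|z\|\le1}\Big|\frac1n\sum_i\phi(T_i;\langle Z_i,z\rangle)-E\phi(T;\langle Z,z\rangle)\Big|^2\le\frac CnE\{l(T)^2\|Z\|^2\}.\tag{A.3}
$$

Let $\psi_i(t)=\ell(Y_i;\eta_i)+\epsilon_it-\ell(Y_i;\eta_i+t)$. Then $\psi_i(0)=\psi_i'(0)=0$, $\psi_i''(0)=w_i$, $0\le\psi_i''\le L_i$ and $|\psi_i'''|\le L_i$. The error $\hat\theta-\theta_0$ minimizes the convex function

$$
Q(u)=\ell_{n,\lambda}(\theta_0)-\ell_{n,\lambda}(\theta_0+u)=\frac1n\sum_i\psi_i(\langle Z_i,u\rangle)+\frac12\langle P_\lambda u,u\rangle-\langle S,u\rangle.
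$$

Write $\nabla Q(u)=u-S+G(u)$, where

$$
G(u)=\frac1n\sum_i\psi_i'(\langle Z_i,u\rangle)Z_i-\Sigma u,
$$

and put $A(u)=\nabla^2Q(u)=I+\nabla G(u)$. A superscript $\circ$ means that observation 1 is removed from all sums, with the factor $1/n$ retained. In particular, $A(u)\succeq A^\circ(u)$.

### A.2. The Hessian

**Lemma A.1.** *There is $\tau\in(0,1)$, depending only on $M$, such that the event*

$$
\mathcal E=\{A^\circ(u)\succeq I/2\text{ for all }\|u\|\le\tau\}
$$

*has probability at least $1-e^{-cn}$.*

*Proof.* For $N\ge1$, $\|z\|=1$ and $\|u\|\le\tau$, put

$$
g_{u,z}(T)=(w\wedge N)(\langle Z,z\rangle^2\wedge N^2)-N^2\big(N\wedge L|\langle Z,u\rangle|\big).
$$

Since $\psi''(t)\ge(w-L|t|)_+$, we have $\psi''(\langle Z,u\rangle)\langle Z,z\rangle^2\ge g_{u,z}$. Also $|g_{u,z}|\le N^3$, and (A.1) gives

$$
Eg_{u,z}\ge\|z\|_V^2-C/N-CN^2\tau.
$$

Choose $N$, and then $\tau$, so that the last two terms total at most $1/8$.

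By (A.3), the expected uniform deviation of the sample mean of $g_{u,z}$ is at most $CN^2(D/n)^{1/2}\le1/8$. By the bounded differences inequality [2], the deviation is at most $1/4$ with probability at least $1-e^{-cn}$. Removing observation 1 costs at most $N^3/n\le1/8$. Finally, $\|z\|_V^2+\langle P_\lambda z,z\rangle=1$. ∎

Let $\bar u$ be the minimizer of $Q$ on the ball $\|u\|\le\tau$, taking the one of least norm in case of ties. It satisfies $\langle\nabla Q(\bar u),u-\bar u\rangle\ge0$ on the ball. Strong convexity therefore gives, on $\mathcal E$,

$$
\|\bar u-u\|\le2\|\nabla Q(u)\|\quad(\|u\|\le\tau),\qquad\text{and in particular}\quad\|\bar u\|\le2\|S\|.\tag{A.4}
$$

If also $\|S\|<\tau/2$, then $\bar u$ is interior. It is then the unique global minimizer, so $\bar u=\hat\theta-\theta_0$. The analogous statements hold for $Q^\circ$ and $\bar u^\circ$.

**Lemma A.2.** *If $\|v\|_V=1$ and $0<\kappa\le1$, then*

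$$
E\sup_{\|u\|\le\kappa}\|(A(u)-I)v\|^2\le C(\kappa+D/n).
$$

*The same bound holds for $A^\circ$.*

*Proof.* The vector $(A(0)-I)v$ is a centered average, with second moment at most $n^{-1}E\{L^2\langle Z,v\rangle^2\|Z\|^2\}\le CD/n$. The same quantity bounds the second moment of $\sup_u\|(A(u)-A^\circ(u))v\|$. Define

$$
\Xi(N)=\sup_{\|z\|\le1}\frac1n\sum_iL_i|\langle Z_i,v\rangle|\,(|\langle Z_i,z\rangle|-N)_+.
$$

We have $|\psi_i''(t)-w_i|\le L_i(1\wedge|t|)$ and $(1\wedge|t|)|x|\le N|t|+(|x|-N)_+$. Hence, for $\|u\|\le\kappa$,

$$
\|(A(u)-A(0))v\|\le N\kappa\,\Xi(0)+\Xi(N).
$$

By (A.1) and (A.3), $E\Xi(0)^2\le C$ and $E\Xi(N)^2\le C(N^{-2}+D/n)$. Take $N=\kappa^{-1/2}$. ∎

### A.3. The score at the linear approximation

The next lemma is a mean-square version of the argument in [3, 7].

**Lemma A.3.** *Let $F_1,\dots,F_n$ be square-integrable Hilbert-valued functions of the sample, and let $F_i^j$ not depend on $T_j$. Then*

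$$
E\Big\|\frac1n\sum_i(F_i-E_iF_i)\Big\|^2\le\frac1n\max_iE\|F_i\|^2+\max_{i\ne j}E\|F_i-F_i^j\|^2.
$$

*Proof.* The maps $\Pi_i=I-E_i$ are commuting orthogonal projections on $L^2$, and $\Pi_jF_i^j=0$. For $i\ne j$,

$$
E\langle\Pi_iF_i,\Pi_jF_j\rangle=E\langle\Pi_i\Pi_j(F_i-F_i^j),\ \Pi_i\Pi_j(F_j-F_j^i)\rangle.
$$

Expand the square and apply the Cauchy–Schwarz inequality. ∎

Define

$$
\xi_i=\epsilon_iZ_i1\{\|Z_i\|^2\le n\},\qquad U=\frac1n\sum_i\xi_i-b,\qquad U_i=U-\xi_i/n.
$$

Then $\langle Z_i,U\rangle=t_i+d_i$, where $t_i=\langle Z_i,U_i\rangle$ and $d_i=\langle Z_i,\xi_i\rangle/n$. The $\xi_i$ are centered, and $E\langle\xi_i,z\rangle^2\le\|z\|_V^2$. As in (A.2), $E\|U\|^4+E\|U_i\|^4\le Cr_n^4$. Moreover,

$$
E\|U-S\|^2\le\frac CnE\big[\|Z\|^21\{\|Z\|^2>n\}\big]\le CD^2/n^2.\tag{A.5}
$$

**Lemma A.4.** *For $\|v\|_V=1$,*

$$
E\|G(U)\|^2+E\langle v,G(U)\rangle^2+E\|G^\circ(U^\circ)\|^2\le Ca_n^2,
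$$

*and*

$$
\langle v,G(U)\rangle=\frac1n\sum_iE_i\big[\{\psi_i'(t_i+d_i)-w_it_i\}\langle Z_i,v\rangle\big]+O_P(r_n/\sqrt n).\tag{A.6}
$$

*Proof.* With $F_i=\psi_i'(t_i+d_i)Z_i$, write

$$
G(U)=\frac1n\sum_i(F_i-E_iF_i)+\frac1n\sum_i(E_iF_i-\Sigma U_i)-\frac1{n^2}\sum_i\Sigma\xi_i=I_1+I_2+I_3.
$$

For $I_1$, apply Lemma A.3, obtaining $F_i^j$ by deleting $\xi_j$ from $U$. Let $(\pi,q)$ stand for either $(\|Z_1\|,D)$ or $(|\langle Z_1,v\rangle|,1)$, so that $E\pi^4\le Mq^2$. The truncation gives $d_1^2\le\epsilon_1^2\|Z_1\|^2/n$. The two terms in Lemma A.3 are therefore at most

$$
\frac2nE\{L_1^2(t_1^2+d_1^2)\pi^2\}\le\frac{Cqr_n^2}n,\qquad\frac1{n^2}E\{L_1^2\langle Z_1,\xi_2\rangle^2\pi^2\}\le\frac{CqD}{n^2}.
$$

Thus $E\|I_1\|^2\le CDr_n^2/n$ and $E\langle v,I_1\rangle^2\le Cr_n^2/n$.

For $I_2$, note that $E_iF_i-\Sigma U_i=E_i[\{\psi_i'(t_i+d_i)-w_it_i\}Z_i]$. The conditional mean of the term in braces, given $X_i$ and the other observations, has absolute value at most $C\|Z_i\|^2/n+C_\ell t_i^2/2$. By (A.1), for every $z$,

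$$
|\langle z,E_iF_i-\Sigma U_i\rangle|\le C\|z\|_V\big(D/n+C_\ell\|U_i\|^2\big).
$$

So $\|I_2\|$ and $\langle v,I_2\rangle$ have second moments at most $Ca_n^2$.

Both $\|I_3\|$ and $\langle v,I_3\rangle$ have second moments at most $D/n^3$. This proves the claims for $G(U)$. For $G^\circ(U^\circ)$, the only change is an additional term $-\Sigma U^\circ/n$, whose second moment is at most $Cr_n^2/n^2\le Ca_n^2$. ∎

### A.4. Proofs for Section 3

**Proof of Theorem 3.1.** The event $\mathcal E\cap\{\|S\|<\tau/2,\ \|U\|\le\tau\}$ fails with probability at most $Cr_n^4$. On this event, (A.4) gives

$$
\|\mathrm{Rem}_n\|\le2\|\nabla Q(U)\|+\|U-S\|\le2\|G(U)\|+3\|U-S\|.
$$

Lemma A.4, (A.5) and Markov's inequality prove (a).

For (b), normalize $v=v_n$ by $\|v\|_V=1$. On the same event, $\mathrm{Rem}_n=-G(\bar u)$. With probability tending to one, both $\bar u$ and $U$ have norm at most $r_n^{1/2}$. Also $\|\bar u-U\|=O_P(a_n)$. Since $\nabla G=A-I$ is self-adjoint, Lemma A.2 yields

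$$
\langle v,\mathrm{Rem}_n\rangle=-\langle v,G(U)\rangle+o_P(a_n).\tag{A.7}
$$

Lemma A.4 completes the proof. ∎

We also record the moment bounds

$$
E\|\bar u-U\|^2+E\|\bar u-S\|^2+E\|\bar u\|^4\le Cr_n^4,\tag{A.8}
$$

which hold equally with superscripts $\circ$. On $\mathcal E\cap\{\|U\|\le\tau\}$, the first follows from (A.4). When $\|U\|>\tau$, use $\|\bar u-U\|\le2\|U\|^2/\tau$. What remains has probability at most $e^{-cn}$, and there $\|\bar u-U\|\le2\tau$. The other two bounds follow from (A.5) and from (A.4), respectively.

**Remark A.1.** The conclusion $\|\mathrm{Rem}_n\|=O_P(a_n)$ does not need the full fourth moment of $\epsilon$. If $I_2$ is bounded in $L^1$ instead of $L^2$, the argument uses only $E(L^2\epsilon^2+L^4\mid X)\le C$. In particular, second moments of $\epsilon$ suffice when $L$ is bounded.

**Proof of Theorem 3.2.** The hypothesis and (2.1) give $D_2/n+\|b\|_V^2\asymp r_n^2$ and $r_n/\sqrt n=o(r_n^2)$.

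(a) Here $\langle Z,v\rangle=1$, $w=B(X)$ and $a_n\asymp r_n^2$. Moreover,

$$
\psi'''(0)=B(X)\{1-2\mathbb P(Y=1\mid X)\}\ge2c_0B(X).
$$

Taylor expansion gives

$$
\psi'(t+d)-wt=wd+\tfrac12\psi'''(0)t^2+O(|t|^3+|td|+d^2).
$$

Since $E_i(w_id_i)=0$, (A.6) and (A.7) imply

$$
-\langle v,\mathrm{Rem}_n\rangle\ge\frac{c_0}n\sum_i\|U_i\|_V^2-o_P(r_n^2).
$$

As $E\|U_i-S\|^2\le Cr_n^4$, the average equals $\|S\|_V^2+O_P(r_n^3)$. Finally, $\|S\|_V^2$ has mean $D_2/n+\|b\|_V^2$ and, by (A.2), variance $O(r_n^2/n)=o(r_n^4)$.

(b) The Hessian is the constant operator $A=I+\Delta$, where $\Delta=\hat\Sigma-\Sigma$ and $\hat\Sigma=n^{-1}\sum Z_i\otimes Z_i$. Thus $A\,\mathrm{Rem}_n=-\Delta S$.

In an orthonormal eigenbasis of $\Sigma$, the coordinates of $Z$ are $(1+\lambda\rho_\nu)^{-1/2}g_\nu$. Here $g_1=1$ corresponds to the intercept, and the other $g_\nu$ are independent standard normal variables. Chevet's inequality [11] gives $E\|\hat\Sigma\|^{1/2}\le C(1+(D/n)^{1/2})$, so $\|A\|=O_P(1)$.

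For each $\nu$, $E\{\langle Z,z\rangle^2g_\nu^2\}\ge\|z\|_V^2$. Hence

$$
E\|\langle Z,z\rangle Z-\Sigma z\|^2\ge(D-1)\|z\|_V^2.
$$

Apply this with $z=b$, and with $z=Z_1$ conditionally on $Z_1$. It gives

$$
E\|\Delta S\|^2=E\|\Delta b\|^2+\frac1nE\|\Delta Z_1\|^2\ge\frac{D-1}n\Big(\|b\|_V^2+\frac{n-1}{n^2}D_2\Big)\ge ca_n^2.
$$

The variable $\|\Delta S\|^2$ is a Gaussian polynomial of degree at most eight. On such polynomials the $L^1$ and $L^2$ norms are equivalent, with universal constants [9]. The Paley–Zygmund inequality therefore gives $\mathbb P(\|\Delta S\|\ge ca_n)\ge c$. Since $\|\mathrm{Rem}_n\|\ge\|\Delta S\|/\|A\|$, the claim follows. ∎

### A.5. Proofs for Section 4

Normalize $v=v_n$ by $\|v\|_V=1$. Then

$$
\zeta_n=n^{-1/2}\sum_i\epsilon_i\langle Z_i,v\rangle+\sqrt n\langle v,\mathrm{Rem}_n\rangle.
$$

The summands in the first term have mean zero, variance one and bounded fourth moments. By Lyapunov's theorem, that term converges to $N(0,1)$.

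**Proof of Theorem 4.1.** (a) By (2.1), $\sqrt n\,a_n\le C/(\sqrt n\,h)+o(\sqrt n\,h^{2k})\to0$. Apply Theorem 3.1(b).

(b) Here $\mathcal E$ depends only on the design. On $\mathcal E$, $\langle v,\mathrm{Rem}_n\rangle=\langle y,S\rangle$ with $y=-A^{-1}\Delta v$. Therefore

$$
E(n\langle y,S\rangle^2\mid X_1,\dots,X_n)\le\langle Ay,y\rangle+n\|y\|^2\|b\|^2\le(2+4n\|b\|^2)\|\Delta v\|^2.
$$

Since $E\|\Delta v\|^2\le CD/n$, this is $O_P(D/n+D\|b\|^2)=o_P(1)$.

(c) Suppose $nh^2$ is bounded along a subsequence. Along it $nh^{2k+1}\to0$, so Theorem 3.2(a) applies. It gives $\sqrt n\langle v,\mathrm{Rem}_n\rangle\le-c$ with probability tending to one. Hence $\liminf\mathbb P(\zeta_n\le0)>1/2$ along the subsequence. ∎

**Proof of Theorem 4.2.** Put $\Theta=\sqrt n\langle v,\bar u-S\rangle$. We shall show that

$$
nE\{1\wedge(\Theta-\Theta^\circ)^2\}\to0.\tag{A.9}
$$

To see that this suffices, let $m_n$ be a median of $\Theta$. By Efron–Stein and symmetry, the two variables $1\wedge(\Theta-m_n)_\pm$ have variances tending to zero. Each vanishes with probability at least $1/2$. Thus $\Theta-m_n\to0$ in probability. Theorem 3.1(b) gives $m_n=O(\sqrt n\,a_n)$.

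*Step 1: localization.* Let $\kappa=r_n^{1/4}$ and $N_v=n^{-1}\sum_{j\ge2}L_j\langle Z_j,v\rangle^2$. Define

$$
\mathcal A^\circ=\mathcal E\cap\{\|S^\circ\|\le\kappa,\ N_v\le r_n^{-1}\},\qquad\mathcal A=\mathcal A^\circ\cap\{\|S\|\le\kappa\}.
$$

We have $EN_v\le C$ and $\operatorname{Var}N_v\le C/n$. Chebyshev's inequality and (A.2) give $\mathbb P(\mathcal A^c)\le Cr_n/n$. The event $\mathcal A^\circ$ does not depend on $T_1$. On $\mathcal A$, both minimizers have norm at most $2\kappa$, which is below $\tau/2$ for large $n$.

Work on $\mathcal A$, and put

$$
\delta=\bar u-\bar u^\circ,\quad u_j=\langle Z_j,\bar u^\circ\rangle,\quad\gamma=\epsilon_1-\psi_1'(\langle Z_1,\bar u\rangle),\quad\gamma_0=\epsilon_1-\psi_1'(u_1).
$$

The first-order conditions give

$$
\nabla Q^\circ(\bar u)-\nabla Q^\circ(\bar u^\circ)=\gamma Z_1/n.\tag{A.10}
$$

Hence $\|\delta\|^2/2\le\gamma\langle Z_1,\delta\rangle/n$. Since $\psi_1'$ is nondecreasing, $\gamma$ lies between $0$ and $\gamma_0$, and $|\gamma_0-\gamma|\le|\gamma_0|(1\wedge2L_1\|Z_1\|^2/n)$. Consequently,

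$$
|\gamma-\epsilon_1|\le2L_1|u_1|+|\epsilon_1|(2L_1/n)^{1/2}\|Z_1\|.\tag{A.11}
$$

Let $H=A^\circ(\bar u^\circ)$, $y=H^{-1}v$, $\tilde\delta=\gamma H^{-1}Z_1/n$ and $e=\delta-\tilde\delta$. Then

$$
\Theta-\Theta^\circ=n^{-1/2}\{(\gamma-\epsilon_1)\langle y,Z_1\rangle+\epsilon_1\langle y-v,Z_1\rangle\}+\sqrt n\langle v,e\rangle.\tag{A.12}
$$

*Step 2: the linear part.* We have $\|y-v\|\le2\|(H-I)v\|$, so Lemma A.2 gives $E(\|y-v\|^21_{\mathcal A^\circ})\to0$. Use (A.11) and integrate first over $T_1$. The second moment on $\mathcal A$ of the braces in (A.12) is then at most

$$
CE\big[\{(\kappa^2+D/n)(1+\|y-v\|^2)+\|y-v\|^2\}1_{\mathcal A^\circ}\big]\to0.
$$

*Step 3: the nonlinear part.* All sums in this step are over $j\ge2$. Put $s_j=\langle Z_j,\tilde\delta\rangle$, $x_j=\langle Z_j,e\rangle$, $\omega_j=\psi_j''(u_j)$ and

$$
q_j=\psi_j'(u_j+s_j)-\psi_j'(u_j)-\omega_js_j,\qquad p_j=\psi_j'(u_j+s_j+x_j)-\psi_j'(u_j+s_j).
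$$

Subtracting $H\tilde\delta=\gamma Z_1/n$ from (A.10) gives

$$
\frac1n\sum_j(p_j+q_j)Z_j+P_\lambda e=0.\tag{A.13}
$$

Let $\Gamma=\sum_jL_js_j^4$, and suppose first that $\Gamma\le(5K)^{-4}$, so that $K|s_j|\le1/5$. By Assumption 4, $\psi_j''$ changes by a factor of at most $e^{K|s|}$ over a distance $|s|$. Hence

$$
|q_j|\le K\omega_js_j^2,\qquad|p_j|\ge\tfrac12\omega_j(|x_j|\wedge K^{-1}).
$$

If $|x_j|\ge4Ks_j^2$, then $|q_j|\le|p_j|/2$. Otherwise $|q_jx_j|\le4K^2L_js_j^4$. Since $p_jx_j\ge0$, in both cases

$$
|q_jx_j|\le\tfrac12p_jx_j+4K^2L_js_j^4.
$$

Taking the inner product of (A.13) with $e$ yields

$$
\mathcal I:=\frac1n\sum_jp_jx_j+\langle P_\lambda e,e\rangle\le8K^2\Gamma/n.
$$

On the other hand, Lemma A.1 gives

$$
\mathcal I=\langle\nabla Q^\circ(\bar u)-\nabla Q^\circ(\bar u-e),e\rangle\ge\tfrac12\|e\|(\|e\|\wedge\tau/2).
$$

As $\mathcal I\le C/n$, it follows that $\|e\|^2\le2\mathcal I$ for large $n$.

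By (A.13) again,

$$
\langle v,e\rangle=\langle\Sigma v,e\rangle-\frac1n\sum_j(p_j+q_j)\langle Z_j,v\rangle.
$$

Now $\|\Sigma v\|\le1$, $p_j^2\le L_jp_jx_j$ and $q_j^2\le K^2L_j^2s_j^4$. The Cauchy–Schwarz inequality gives $n\langle v,e\rangle^2\le C(1+N_v)\Gamma$. Therefore, on $\mathcal A$,

$$
1\wedge n\langle v,e\rangle^2\le C\Gamma/r_n.
$$

This last bound is trivial when $\Gamma>(5K)^{-4}$, so it holds on all of $\mathcal A$.

Finally, $|s_j|\le|\gamma_0\langle H^{-1}Z_j,Z_1\rangle|/n$. On $\mathcal A^\circ$, either alternative in Assumption 4 gives $E_1\{\gamma_0^4\langle z,Z_1\rangle^4\}\le C\|z\|^4$. For the second alternative, use $|\gamma_0|\le|\epsilon_1|+L_1|u_1|$. Hence

$$
E(\Gamma1_{\mathcal A})\le Cn^{-3}E(L\|Z\|^4)\le Cr_n^4/n.
$$

The last term of (A.12) thus contributes $O(r_n^3)$ to (A.9). Together with Steps 1 and 2, this proves (A.9). ∎

### A.6. Proof of Theorem 5.1

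Put $W=-2nQ(\bar u)-n\|S\|^2$ and $c_n=EW$. With probability tending to one, $\Lambda_n=n\|S\|^2+W$. The hypothesis on $b$ gives $r_n^2\asymp D/n$.

*Step 1: fluctuations of $W$.* Let $u_1=\langle Z_1,\bar u^\circ\rangle$. We have

$$
nQ(u)=nQ^\circ(u)-\epsilon_1\langle Z_1,u\rangle+\psi_1(\langle Z_1,u\rangle).
$$

Evaluating at $\bar u^\circ$ gives the upper bound in the next display. The lower bound follows from $\psi_1\ge0$ and from $Q^\circ(u)\ge Q^\circ(\bar u^\circ)+\frac14\|u-\bar u^\circ\|^21_{\mathcal E}$ on the ball:

$$
-\frac{\epsilon_1^2\|Z_1\|^2}n-2\tau|\epsilon_1|\|Z_1\|1_{\mathcal E^c}\le nQ(\bar u)-nQ^\circ(\bar u^\circ)+\epsilon_1u_1\le\frac{L_1u_1^2}2.
$$

Also $n\|S\|^2-n\|S^\circ\|^2=2\epsilon_1\langle Z_1,S^\circ\rangle+\epsilon_1^2\|Z_1\|^2/n$. Hence

$$
|W-W^\circ|\le2|\epsilon_1\langle Z_1,\bar u^\circ-S^\circ\rangle|+L_1u_1^2+\frac{3\epsilon_1^2\|Z_1\|^2}n+4\tau|\epsilon_1|\|Z_1\|1_{\mathcal E^c}.
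$$

Since $T_1$ is independent of $(\bar u^\circ,S^\circ,\mathcal E)$, (A.8) gives $E(W-W^\circ)^2\le Cr_n^4$. By Efron–Stein, $\operatorname{Var}W\le Cnr_n^4$. This proves the expansion in (a), and its error is $O_P(D/\sqrt n)=o_P(\sqrt{D_2})$.

*Step 2: the quadratic term.* With $g(T_i,T_j)=\epsilon_i\epsilon_j\langle Z_i,Z_j\rangle$,

$$
n\|S\|^2-n\|b\|^2=\frac1n\sum_i\epsilon_i^2\|Z_i\|^2-2\sum_i\epsilon_i\langle Z_i,b\rangle+\frac2n\sum_{i<j}g(T_i,T_j).
$$

The first term has mean $D$ and variance $O(D^2/n)=o(D_2)$. The second is centered, with variance at most $4n\|b\|^2=o(D_2)$.

For the third term we use Hall's theorem [8, Theorem 1]. For a symmetric degenerate kernel $g$, let $\tilde g(x,y)=E\{g(T,x)g(T,y)\}$. The theorem states that $\sum_{i<j}g(T_i,T_j)$ is asymptotically normal with mean zero and variance $n^2Eg^2/2$, provided that

$$
(E\tilde g^2+n^{-1}Eg^4)/(Eg^2)^2\to0.
$$

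Here $Eg^2=D_2$, $E\tilde g^2=\operatorname{tr}\Sigma^4\le D_2$ and $Eg^4\le CD^2$. The condition holds by (2.1), and (5.1) follows.

*Step 3: the size of $c_n$.* By convexity, $Q(U)-Q(\bar u)\le\|\nabla Q(U)\|\|U-\bar u\|$. This difference is nonnegative if $\|U\|\le\tau$. Otherwise it is at least $Q(U)\ge-\|S\|\|U\|^3/\tau^2$. By Lemma A.4 and (A.8), $E|Q(U)-Q(\bar u)|\le Cr_n^4$.

Next,

$$
2Q(U)+\|S\|^2=\frac2n\sum_i\psi_i(t_i+d_i)-\|U\|_V^2+\|U-S\|^2,
$$

and $E\|U\|_V^2=E(w_1t_1^2)+O(D/n^2)$. Dropping the subscript 1, we have

$$
|\psi(t+d)-\psi(t)-wtd|\le L(d^2+t^2|d|),
$$

and the right side has expectation $O(r_n^4)$. Since $E(t\mid T_1)=-\langle Z,b\rangle$, we also have $E(wtd)=O(\|b\|D/n)$. Thus

$$
c_n=-2nE\{\psi(t)-wt^2/2\}+O(nr_n^4+D\|b\|).\tag{A.14}
$$

In general, (A.14) gives $c_n=O(nr_n^3)$. This is $o(\sqrt{D_2})$ when $nh^2\to\infty$.

Under the fourth derivative condition, the expectation in (A.14) equals $E\{\psi'''(0)t^3\}/6+O(r_n^4)$. Given $T_1$, the variable $t+\langle Z,b\rangle$ is a sum of independent centered terms. Therefore

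$$
|E(t^3\mid T_1)|\le|\langle Z,b\rangle|^3+3|\langle Z,b\rangle|\|Z\|^2/n+C\|Z\|^3/n^2.
$$

It follows that $c_n=O(D^2/n+D\|b\|)$. Since $D\|b\|^2\to0$, this is $o(\sqrt{D_2})$ when $nh^{3/2}\to\infty$. Part (b) is proved.

*Step 4: necessity.* In the setting of (c), $b=0$ and $A=I+\Delta=\hat\Sigma+P_\lambda$. On $\mathcal E$, which depends only on the design, $W\le n\langle(A^{-1}-I)S,S\rangle$. Using $A^{-1}-I=-\Delta+\Delta A^{-1}\Delta$, we obtain on $\mathcal E$

$$
E(W\mid X_1,\dots,X_n)\le\operatorname{tr}\{(A^{-1}-I)\hat\Sigma\}=-\operatorname{tr}(\Sigma\Delta)-\operatorname{tr}(P_\lambda\Delta A^{-1}\Delta).
$$

Let $\Omega_i=Z_i\otimes Z_i\,1\{\|Z_i\|^2\le n\}$ and $\tilde\Delta=n^{-1}\sum_i(\Omega_i-E\Omega_i)$. Completing the square gives

$$
\Delta A^{-1}\Delta\succeq\tfrac13(\Delta\tilde\Delta+\tilde\Delta\Delta)-\tfrac19\tilde\Delta A\tilde\Delta.
$$

After this substitution, every trace has $L^2$ norm at most polynomial in $n$. So does $W$, because $0\le-Q(\bar u)\le\tau\|S\|$. The event $\mathcal E^c$ therefore affects the expectations only by $O(e^{-cn})$.

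Put $\chi=E[\|Z\|^2\langle P_\lambda Z,Z\rangle1\{\|Z\|^2\le n\}]$. By independence and centering, only terms with equal indices survive in the following expectations. Since $0\preceq E\Omega_1\preceq\Sigma\preceq I$,

$$
E\operatorname{tr}(P_\lambda\Delta\tilde\Delta)\ge\frac{\chi-D}n,\qquad E\operatorname{tr}(P_\lambda\tilde\Delta^2)\le\frac\chi n,
$$

$$
E\operatorname{tr}(P_\lambda\tilde\Delta\Delta\tilde\Delta)\le\frac1{n^2}E\|P_\lambda^{1/2}(\Omega_1-E\Omega_1)Z_1\|^2\le\frac{2n\chi+2D}{n^2}.
$$

As $E\operatorname{tr}(\Sigma\Delta)=0$, these bounds give $c_n\le-(\chi/3-D)/n+O(e^{-cn})$.

Finally, Jensen's inequality, (A.1) and (2.1) give, for large $n$,

$$
\chi\ge\big(E[\langle P_\lambda Z,Z\rangle1\{\|Z\|^2\le n\}]\big)^2\ge(D-D_2-MD^2/n)^2\ge ch^{-2}.
$$

Hence $c_n\le-c/(nh^2)$, and $c_n/\sqrt{D_2}\le-c/(nh^{3/2})$. By (5.1), the shift can be omitted only if $c_n/\sqrt{D_2}\to0$, which forces $nh^{3/2}\to\infty$. The converse is part (b). ∎

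## References

1. Bach, F. (2010). Self-concordant analysis for logistic regression. *Electron. J. Stat.* **4** 384–414.
2. Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford Univ. Press.
3. Bousquet, O., Klochkov, Y. and Zhivotovskiy, N. (2020). Sharper bounds for uniformly stable algorithms. arXiv:1910.07833.
4. Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.
5. Dette, H. and Tang, J. (2022). An RKHS approach for pivotal inference in functional linear regression. arXiv:2202.08051.
6. El Karoui, N., Bean, D., Bickel, P. J., Lim, C. and Yu, B. (2013). On robust regression with high-dimensional predictors. *Proc. Natl. Acad. Sci. USA* **110** 14557–14562.
7. Feldman, V. and Vondrák, J. (2018). Generalization bounds for uniformly stable algorithms. arXiv:1812.09859.
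8. Hall, P. (1984). Central limit theorem for integrated square error of multivariate nonparametric density estimators. *J. Multivariate Anal.* **14** 1–16.
9. Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge Univ. Press.
10. Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.* **2015** 12991–13008.
11. Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.
12. Lin, L., Su, F., Mou, W., Ding, P. and Wainwright, M. (2024). When is it worthwhile to jackknife? Breaking the quadratic barrier for Z-estimators. arXiv:2411.02909.
13. Louart, C. (2026). A central limit theorem for regularized M-estimators. arXiv:2608.15034.
14. Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. *Ann. Statist.* **16** 356–366.
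15. Sang, P., Shang, Z. and Du, P. (2022). Statistical inference for functional linear quantile regression. arXiv:2202.11747.
16. Shang, Z. and Cheng, G. (2015). Nonparametric inference in generalized functional linear models. *Ann. Statist.* **43** 1742–1773.
17. Spokoiny, V. (2024). Finite sample expansions and risk bounds in high-dimensional SLS models. arXiv:2404.14227.
18. Sur, P., Chen, Y. and Candès, E. J. (2019). The likelihood ratio test in high-dimensional logistic regression is asymptotically a rescaled chi-square. *Probab. Theory Related Fields* **175** 487–558.
19. Tuo, R. and Zou, L. (2024). Asymptotic theory for linear functionals of kernel ridge regression. arXiv:2403.04248.
20. Yuan, M. and Cai, T. T. (2010). A reproducing kernel Hilbert space approach to functional linear regression. *Ann. Statist.* **38** 3412–3444.
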